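\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Short proofs of lower bounds on edit distances between permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many lower bounds on the number of moves needed to sort a permutation $\pi$ are read off its \emph{cycle graph}. Labarre encoded this graph as an even permutation $\overline{\pi}$ and showed that every factorisation of $\pi$ yields a factorisation of $\overline{\pi}$ of the same length. From this he derived a lower bound on the \emph{prefix transposition distance}, and then the lower bound $\lfloor 3n/4\rfloor$ on the \emph{prefix transposition diameter}. We give short, self-contained and mutually independent proofs of all three results. The factorisation theorem takes one line. The bound on the diameter comes from counting pairs of neighbouring elements, with no use of the cycle graph, and improves to $\lceil 3n/4\rceil$ for $n\geq 4$, which is the value of the diameter conjectured by Dias and Meidanis.
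\end{abstract}

\section{Introduction}

Fix a set $S$ of operations on the permutations of $\{1,2,\ldots,n\}$. The least number of these operations that turns $\pi$ into the identity is the \emph{distance} of $\pi$, and the largest distance is the \emph{diameter}. Such quantities measure how far apart two genomes are~\cite{fertin}, and how long a message may have to travel in an interconnection network~\cite{akers}.

A standard source of lower bounds is the \emph{cycle graph}, which Bafna and Pevzner~\cite{bafna} introduced to study \emph{transpositions}, the operations that exchange two adjacent blocks. Meidanis and Dias~\cite{meidanis} developed an algebraic formalism in which a transposition becomes multiplication by a $3$-cycle (see~\cite{silva} for a recent account), and Chen and Reidys~\cite{chen} treated transpositions and block-interchanges in a related framework. Labarre~\cite{labarre}, building on work with Doignon~\cite{doignon}, dealt with all sets $S$ at once. He represented the cycle graph by a permutation $\overline{\pi}$, and his main theorem converts factorisations of $\pi$ into factorisations of $\overline{\pi}$. Its proof first computes a formula for $\overline{\pi\sigma}$, and then runs an induction in which all factors are conjugated at each step.

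The theorem was applied in~\cite{labarre} to \emph{prefix transpositions}, in which one of the two blocks must start the permutation. Dias and Meidanis~\cite{dias} had conjectured that the corresponding diameter is $n-\lfloor n/4\rfloor$, and Chitturi and Sudborough~\cite{chitturi} had shown that it is at least $2n/3$. Labarre obtained a lower bound on the distance by combining his theorem with the formula of Akers, Harel and Krishnamurthy~\cite{akers} for the prefix exchange distance. He then reached $\lfloor 3n/4\rfloor$ for the diameter through four constructions, one for each value of $n$ modulo $4$.

In this paper, we prove these three results again at full strength. We first show that the main theorem needs neither the product formula nor the induction: the map $\pi\mapsto\overline{\pi}\pi$ is a conjugation, so it respects products. We then obtain the bound on the distance directly from the effect of a single move. Finally, we show by a count that the reverse permutation $\langle n\ \cdots\ 2\ 1\rangle$ needs at least $3n/4$ moves when $n\geq4$, which raises Labarre's bound on the diameter by one unless $4$ divides $n$. None of these proofs relies on a cited result.

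\section{Notation and definitions}

\subsection{Permutations and conjugation}

Throughout, $n\geq 1$, and elements of $\{0,1,\ldots,n\}$ are added modulo $n+1$. We write $S_{n+1}$ for the group of permutations of this set, and regard $S_n$ as the subgroup that fixes $0$. An element of $S_n$ is written $\pi=\langle\pi_1\ \cdots\ \pi_n\rangle$, where $\pi_i=\pi(i)$. The \emph{identity} is $\iota=\langle 1\ 2\ \cdots\ n\rangle$, and the \emph{reverse permutation} is $\chi_n=\langle n\ \cdots\ 2\ 1\rangle$.

Products are evaluated from right to left. The \emph{conjugate} $\pi^\sigma=\sigma\pi\sigma^{-1}$ is obtained by applying $\sigma$ to each entry in the cycle notation of $\pi$. We denote by $c(\sigma)$ the number of cycles of $\sigma$, fixed points included, and by $c_1(\sigma)$ the number of its fixed points.

\subsection{Prefix transpositions and the cycle graph}

The \emph{word} of $\pi$ in $S_n$ is the sequence $\pi_1\cdots\pi_n\,0$.

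\begin{definition}
A \emph{prefix transposition}, or \emph{move}, replaces a word $ABR$ with $BAR$, where $A$, $B$ and $R$ are nonempty. We call $A$ and $B$ the \emph{blocks} of the move; the final $0$ belongs to $R$. The least number of moves that turns $\pi$ into $\iota$ is denoted by $ptd(\pi)$.
\end{definition}

\begin{definition}\label{def:bar}
\cite{labarre} Let $\gamma=(0,1,\ldots,n)$. For $\pi$ in $S_n$, set
\[
\overline{\pi}=\gamma\,(0,\pi_n,\pi_{n-1},\ldots,\pi_1).
\]
\end{definition}

In other words, $\overline{\pi}(x)$ is one more than the \emph{predecessor} of $x$ in the word of $\pi$, where the predecessor of $\pi_1$ is taken to be $0$. The cycles of $\overline{\pi}$ correspond to the alternating cycles of the cycle graph of $\pi$, but we will not need the graph itself.

\section{The general lower bounding technique}\label{sec:general}

The second factor in Definition~\ref{def:bar} is the conjugate of $\gamma^{-1}=(0,n,\ldots,1)$ by $\pi$. Therefore $\overline{\pi}$ is the commutator $\gamma\pi\gamma^{-1}\pi^{-1}$, that is,
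\begin{equation}\label{eq:conj}
\overline{\pi}\,\pi=\pi^\gamma\qquad\text{for all $\pi$ in $S_n$.}
\end{equation}
This is all we need for Labarre's main theorem.

\begin{theorem}\label{thm:main}
\cite[Theorem~3.1]{labarre} Let $S\subseteq S_n$, and let $\mathscr C$ be the union of the conjugacy classes of $S_{n+1}$ that meet $\{\overline{g}\mid g\in S\}$. If $\pi=g_1\cdots g_t$ with every $g_i$ in $S$, then $\overline{\pi}$ is a product of $t$ elements of $\mathscr C$.
\end{theorem}

\begin{proof}
Since $\mathscr C$ is closed under conjugation, $g\,\mathscr C=\mathscr C g$ for all $g$. By~\eqref{eq:conj},
\[
\overline{\pi}\,\pi=\pi^\gamma=g_1^\gamma\cdots g_t^\gamma
=(\overline{g_1}\,g_1)\cdots(\overline{g_t}\,g_t)
\in(\mathscr C g_1)\cdots(\mathscr C g_t)=\mathscr C^{t}\pi,
\]
where $\mathscr C^t$ is the set of products of $t$ elements of $\mathscr C$. Now cancel $\pi$.
\end{proof}

The factorisation is explicit: moving the $g_j$ to the right replaces $\overline{g_i}$ with its conjugate by $g_1\cdots g_{i-1}$. For instance, $\chi_3=g_1g_2$ with $g_1=\langle 2\ 1\ 3\rangle$ and $g_2=\langle 3\ 1\ 2\rangle$. Here $\overline{g_1}=(1,3,2)$ and $\overline{g_2}=(0,3,1)$, and we get $\overline{\chi_3}=(1,3,2)(0,3,2)=(0,2)(1,3)$.

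The factors are the same as in~\cite{labarre}, and this way of expanding a commutator is classical in group theory. The saving comes from working with $\overline{\pi}\pi$, which is multiplicative, in place of $\overline{\pi}$, which is not.

\section{Results on the prefix transposition distance}

\subsection{The lower bound on the distance}

For prefix transpositions, the set $\mathscr C$ of Theorem~\ref{thm:main} consists of all $3$-cycles, whereas Labarre's bound depends on the factors having a point in common. It is quickest to see this on a single move, as in the formalism of~\cite{meidanis}. We will measure progress as follows.

\begin{definition}
The \emph{weight} of $\sigma$ in $S_{n+1}$ is $w(\sigma)=n+u-v$, where $u$ counts the cycles of length at least $2$ that do not contain $1$, and $v$ counts the fixed points other than $1$.
\end{definition}

The weight is the expression for the prefix exchange distance found in~\cite{akers}. We only need its easy half, for which the usual split-or-merge argument suffices (see also~\cite[Section~2]{irving}).

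\begin{lemma}\label{lem:weight}
For all $\sigma$ in $S_{n+1}$ and $x\neq 1$, we have $w((1,x)\,\sigma)=w(\sigma)\pm1$.
\end{lemma}

\begin{proof}
Multiplying by $(1,x)$ either splits the cycle containing $1$ in two or merges it with another cycle, and leaves the remaining cycles alone. Exactly one cycle not containing $1$ therefore appears or disappears.
\end{proof}

\begin{theorem}\label{thm:ptd}
\cite[Theorem~5.2]{labarre} For all $\pi$ in $S_n$,
\[
ptd(\pi)\geq\frac{n+1+c(\overline{\pi})}{2}-c_1(\overline{\pi})-
\begin{cases}
0&\text{if }\pi_1=1,\\
1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Since $\overline{\pi}$ fixes $1$ exactly when $\pi_1=1$, the right-hand side is $w(\overline{\pi})/2$. Consider a move $ABR\to BAR$, and let $a$ and $b$ be the last letters of $A$ and $B$. The predecessors of the first letters of $A$, $B$, $R$ change from $0,a,b$ to $b,0,a$ respectively, and no other predecessor changes. The move therefore multiplies $\overline{\pi}$ on the left by
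\[
(1,b+1,a+1)=(1,a+1)(1,b+1),
\]
and lowers its weight by at most $2$, by Lemma~\ref{lem:weight}. As $\overline{\iota}$ is the identity, whose weight is $0$, at least $w(\overline{\pi})/2$ moves are needed.
\end{proof}

\subsection{A tighter lower bound on the diameter}

We now set $\overline{\pi}$ aside and count pairs of neighbouring letters.

\begin{definition}
A \emph{link} of $\pi$ is an ordered pair $(x,y)$ of consecutive letters in the word $\pi_1\cdots\pi_n\,0$. It is \emph{long} if $y\not\equiv x\pm1\pmod{n+1}$.
\end{definition}

A move creates exactly two links, which start at the last letters of its two blocks. The links of $\chi_n$ are the pairs $(y,y-1)$ and those of $\iota$ are the pairs $(y,y+1)$, for $1\leq y\leq n$. For $n\geq2$ these two sets are disjoint, so sorting $\chi_n$ must create all $n$ links of $\iota$. This is the breakpoint argument of Dias and Meidanis~\cite{dias}, and it gives
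\begin{equation}\label{eq:small}
ptd(\chi_2)\geq1\qquad\text{and}\qquad ptd(\chi_3)\geq2.
\end{equation}
To go further, we show that if no block is a single letter, then every letter must at some time lie in a long link.

\begin{theorem}\label{thm:reverse}
For all $n\geq4$, we have $ptd(\chi_n)\geq 3n/4$.
\end{theorem}

\begin{proof}
We use induction on $n$. Take a sequence of $t$ moves that sorts $\chi_n$.
\begin{enumerate}
\item Suppose that some move has a block consisting of one letter. Erase this letter from every word in the sequence, and renumber the others in increasing order. That move now does nothing, and each other move either remains a move or does nothing. Hence $t\geq1+ptd(\chi_{n-1})$, which is at least $3n/4$ by~\eqref{eq:small} if $n=4$, and by induction if $n>4$.

\item Suppose that every block has at least two letters. Let $1\leq y\leq n$, and consider a move that creates the link $(y,y+1)$. The letter $y$ ends one of its blocks, so it has a left neighbour $x$ in that block, and around $y$ the move reads
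\[
\cdots\ x\ \ y\ \ z\ \cdots\quad\longrightarrow\quad\cdots\ x\ \ y\ \ (y+1)\ \cdots
\]
for some $z\neq y+1$. No word repeats a letter, so $x$, $z$ and $y+1$ are distinct. One of $x$ and $z$ is thus neither $y+1$ nor $y-1$, and $y$ lies in a long link.

A link has only two letters, so at least $n/2$ different long links occur in the sequence. All of them are created by moves, because $\chi_n$ has none. Adding the $n$ links of $\iota$, we get $2t\geq n/2+n$.\qedhere
\end{enumerate}
\end{proof}

Together with~\eqref{eq:small}, this gives Labarre's bound~\cite[Theorem~5.4]{labarre} and its improvement.

\begin{corollary}\label{cor:diameter}
The prefix transposition diameter of $S_n$ is at least $\lfloor 3n/4\rfloor$ for all $n$, and at least $\lceil 3n/4\rceil=n-\lfloor n/4\rfloor$ for all $n\geq4$.
\end{corollary}

The count cannot be improved. Fortuna and Meidanis~\cite{fortuna}, adapting an algorithm from~\cite{dias}, proved that $ptd(\chi_n)\leq n-\lfloor n/4\rfloor$, so that
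\[
ptd(\chi_n)=n-\lfloor n/4\rfloor\qquad\text{for all }n\geq4.
\]
For instance, the six moves below sort $\chi_8$ (blocks are shown in brackets). The first two create the long links $(4,8)$, $(6,3)$, $(2,5)$ and $(7,1)$, which cover each of $1,\ldots,8$ once, and the last four create the links of $\iota$:
\begin{align*}
&[8\,7\,6]\,[5\,4]\,3\,2\,1\,0\ \to\ [5\,4\,8\,7]\,[6\,3\,2]\,1\,0\ \to\ [6\,3]\,[2\,5]\,4\,8\,7\,1\,0\\
\to\ &[2\,5\,6\,3\,4\,8]\,[7\,1]\,0\ \to\ [7\,1\,2]\,[5\,6]\,3\,4\,8\,0\ \to\ [5\,6\,7]\,[1\,2\,3\,4]\,8\,0\\
\to\ &1\,2\,3\,4\,5\,6\,7\,8\,0.
\end{align*}

The idea that decreasing runs force wasted moves is due to Chitturi and Sudborough~\cite{chitturi}, and erasing a letter from a sorting sequence is a standard reduction (see for example~\cite{silva}). We have not seen Theorem~\ref{thm:reverse} or the above count elsewhere. However, the introduction of~\cite{krishnaveni} credits a lower bound of $3n/4$ on the diameter to Chitturi and Sudborough as well as to Labarre, and we have not been able to verify that attribution.

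\section{Conclusions}

Labarre's factorisation theorem follows in one line from the fact that $\pi\mapsto\overline{\pi}\pi$ is a conjugation. His bound on the prefix transposition distance follows from the effect of one move on the weight of $\overline{\pi}$. His bound on the diameter needs neither result, and the count that replaces them is exact for the reverse permutation.

Two questions remain. First, Corollary~\ref{cor:diameter} gives only the lower half of the conjecture of Dias and Meidanis, and the best upper bound we know of is $n-\log_2 n$~\cite{nair}. Can every permutation be sorted in $\lceil 3n/4\rceil$ moves? Second, $\overline{\chi_n}$ maps $x$ to $x+2$ and has at most two cycles, so Theorem~\ref{thm:ptd} gives only about $n/2$ for $\chi_n$. Can cycles and long links be counted together, in a bound that contains both Theorem~\ref{thm:ptd} and Theorem~\ref{thm:reverse}?

\end{document}
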